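\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[A commutator proof for Euler conductors]{A Commutator Proof of the
Hassanzadeh--Nasrollah Nejad--Simis Conjecture on Euler Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Zhang and of Zhang and Zuo: if $A$ is a
nonzero Noetherian algebra over a field $k$ of characteristic zero and $a\in A$
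is nilpotent with $d_{A/k}a=0$, then $\Ann_A(a)\nsubseteq aA$. The theorem
contains the Hassanzadeh--Nasrollah Nejad--Simis conjecture
$J_f:f\nsubseteq(J_f,f)$. We show that a containment would make the identity map
of $\Ann_A(a)$ a sum of commutators, which is impossible on a nonzero
finite-dimensional space. This one identity replaces the self-exact square-zero
element, the free module over the dual numbers, and the trace map on
differentials used in the earlier proof. The local strengthening follows, and so
does the conjecture for power series with non-isolated critical locus.

\smallskip
\noindent Keywords. Euler conductor, K\"ahler differentials, commutator,
hypersurface singularity.

\noindent MSC(2020). Primary 14B05; Secondary 13N05, 32S05.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is a field of characteristic zero. Write $\mathfrak m$ for the
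maximal ideal of $R=k[[x_1,\ldots,x_n]]$, and consider a series
$f\in\mathfrak m^2$ whose critical point is isolated, so that the Jacobian ideal
\[
J_f=(\partial_1f,\ldots,\partial_nf)
\]
has finite colength. This colength is the Milnor number $\mu_f$, and the colength
of the Tjurina ideal $(J_f,f)$ is the Tjurina number $\tau_f$. The two numbers
agree exactly when $f\in J_f$. By a theorem of Saito \cite{Sai}, this condition
characterizes the quasihomogeneous germs in the complex analytic case.

Upper bounds for $\mu_f/\tau_f$ can be found in \cite{Alm,DG,Liu,MZ}. In
connection with such bounds, Hassanzadeh, Nasrollah Nejad, and Simis studied the
\emph{Euler conductor} $J_f:f$. They made the following conjecture and settled it
for $n=2$; see \cite[Conjecture 3.6 and Proposition 3.7]{HNS}, in the version
cited in \cite{ZZ}.

\begin{conj}[Hassanzadeh--Nasrollah Nejad--Simis]\label{conj}
For $f$ as above, $J_f:f\nsubseteq(J_f,f)$.
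\end{conj}

The conjecture was proved by Zhang \cite{Zha}, and the same proof is presented in
greater detail by Zhang and Zuo \cite{ZZ}. It is deduced there from two general
statements, \cite[Theorems 1.2 and 1.3]{ZZ}, which we reprove in full.

\begin{theorem}\label{thm:intro-main}
Let $I$ be a proper ideal of a commutative $k$-algebra $R$, with $A=R/I$
Noetherian. Suppose that the class $a\in A$ of an element $f\in R$ is nilpotent
and satisfies $d_{A/k}a=0$. Then
\[
I:f\nsubseteq(I,f).
\]
\end{theorem}

\begin{theorem}\label{thm:intro-local}
If moreover $R$ is local with maximal ideal $\mathfrak n$, then
\[
I:f\nsubseteq(I,f)+\mathfrak n(I:f).
\]
\end{theorem}

The task is to rule out $\Ann_A(a)\subseteq aA$. The proof in \cite{Zha,ZZ} first
turns this containment into an element $c\ne0$ of $C=A/(a^2)$ with
$\Ann_C(c)=cC$. After a reduction to finite dimension over a field $L$, it shows
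that $C$ is free over $D=L[\varepsilon]/(\varepsilon^2)$. It then uses matrices
over $D$ to define a map $\Omega_{C/L}\to\Omega_{D/L}$, checks that this map
respects the relations among differentials, and evaluates it on $dc$
\cite[Lemmas 3.4--3.7]{ZZ}.

Our proof needs none of these constructions. If $K=\Ann_A(a)$ lies in $aA$, we
can divide by $a$ on $K$ by means of a linear map $h:K\to A$. Then
$[a,h]=\id_K$, and every commutator $[y,h]$ with $y\in A$ maps $K$ into itself.
The hypothesis $da=0$ says that $a\otimes1-1\otimes a$ lies in the square of the
diagonal ideal, so $[a,h]$ is a combination of double commutators:
\[
\id_K=[a,h]=\sum_i\bigl[x_i,\,b_i[y_i,h]\bigr].
\]
In finite dimension, taking the trace gives $\dim K=0$, a contradiction.

The new part of the proof is this identity, Lemma~\ref{lem:commutator}. The two
routine steps around it, localization at a minimal prime with a coefficient field
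and the use of Nakayama's lemma, are taken from \cite{Zha,ZZ}. So is the idea
that a trace should supply the contradiction. Traces of commutators with a linear
splitting go back to Tate's definition of residues \cite{Tate}, developed further
by Lipman \cite{Lip}, and our computation is an analogue of the formula
$\operatorname{res}(da/a)=\dim A/aA$ on a curve. No result of these four works is
used in the proofs.

Section~\ref{sec:prelim} recalls the standard facts that we need.
Section~\ref{sec:trace} proves the commutator identity, and
Section~\ref{sec:colon} deduces Theorems~\ref{thm:intro-main}
and~\ref{thm:intro-local}. Section~\ref{sec:jacobian} derives
Conjecture~\ref{conj}, a sharper form of the numerical bound in \cite{ZZ}, and
the non-isolated formal case, which is not covered there.

\section{Preliminaries and conventions}\label{sec:prelim}

Apart from endomorphism rings, rings are commutative and unital. We use the same
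letter for an element and for its image in a localization.

\subsection{Ideal quotients}
Let $A=R/I$ and $a=[f]$. The ideals $I:f$ and $(I,f)$ are the preimages in $R$ of
$\Ann_A(a)$ and $aA$. Hence
\begin{equation}\label{eq:dictionary}
I:f\subseteq(I,f)\quad\Longleftrightarrow\quad\Ann_A(a)\subseteq aA.
\end{equation}
Localization is exact, so the containment on the right passes from $A$ to each of
its localizations.

\subsection{Differentials and the diagonal ideal}
Let $A$ be an algebra over a field $L$, let $\Delta$ be the kernel of the
multiplication map $A\otimes_LA\to A$, and put
$\delta x=x\otimes1-1\otimes x$. If $\sum b_i\otimes x_i\in\Delta$, then
$\sum b_i\otimes x_i=-\sum(b_i\otimes1)\,\delta x_i$. Thus $\Delta^2$ consists of
the finite sums of elements $(b\otimes1)\,\delta x\,\delta y$.

The module of K\"ahler differentials is $\Omega_{A/L}=\Delta/\Delta^2$, and
$d_{A/L}x$ is, up to a choice of sign, the class of $\delta x$
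\cite[\S25]{Mat}. Therefore $d_{A/L}a=0$ means that
\begin{equation}\label{eq:diagonal}
\delta a=\sum_i(b_i\otimes1)\,\delta x_i\,\delta y_i
\end{equation}
for finitely many $b_i,x_i,y_i\in A$. By the universal property, it also means
that every $L$-derivation from $A$ to an $A$-module kills $a$.

\subsection{Coefficient fields}
The next lemma is a case of Cohen's structure theorem
\cite[Theorem 28.3]{Mat}. We include the usual proof.

\begin{lemma}\label{lem:cohen}
An Artinian local $k$-algebra $E$ is finite-dimensional over some field $L$ with
$k\subseteq L\subseteq E$.
\end{lemma}

\begin{proof}
By Zorn's lemma, $E$ has a maximal subfield $L$ containing $k$. Suppose that the
residue class $\bar u$ of some $u\in E$ is not in the image of $L$. If $\bar u$
is transcendental over $L$, then every nonzero polynomial over $L$ takes a unit
value at $u$, so $E$ contains $L(u)$. If $\bar u$ is algebraic, it is a simple
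root of its minimal polynomial $P$. By Hensel's lemma we may then choose $u$ with
$P(u)=0$, and $L[u]$ is a field. Both cases contradict maximality. So $L$ maps
onto the residue field, and $\dim_LE$ is the length of $E$.
\end{proof}

\section{Commutators and the finite-dimensional trace}\label{sec:trace}

\begin{lemma}\label{lem:commutator}
Let $A$ be an algebra over a field $L$, let $a\in A$ satisfy $d_{A/L}a=0$, and
put $K=\Ann_A(a)$. If $K\subseteq aA$, then $\id_K$ is a sum of commutators in
$\End_L(K)$.
\end{lemma}

\begin{proof}
Dividing the elements of a basis of $K$ by $a$, we get an $L$-linear map
$h:K\to A$ with $a\,h(u)=u$ for all $u\in K$. Let $A\otimes_LA$ act on
$\Hom_L(K,A)$ by $((x\otimes y)\varphi)(u)=x\,\varphi(yu)$. Then $\delta x$ acts
as the commutator $\varphi\mapsto[x,\varphi]=x\varphi-\varphi x$. For $u\in K$
and $y\in A$,
\[
[a,h](u)=a\,h(u)-h(0)=u,\qquad
a\,[y,h](u)=y\,a\,h(u)-a\,h(yu)=yu-yu=0.
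\]
Thus $[a,h]=\id_K$, and $[y,h]\in\End_L(K)$ for every $y$. Applying
\eqref{eq:diagonal} to $h$ gives
\[
\id_K=[a,h]=\sum_ib_i\bigl[x_i,[y_i,h]\bigr]
=\sum_i\bigl[x_i,\,b_i[y_i,h]\bigr],
\]
where $x_i$ and $b_i[y_i,h]$ are endomorphisms of $K$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $A\ne0$ be a finite-dimensional algebra over a field $L$ of characteristic
zero. If $a\in A$ is nilpotent and $d_{A/L}a=0$, then $\Ann_A(a)\nsubseteq aA$.
\end{corollary}

\begin{proof}
Since $a$ is nilpotent, $K=\Ann_A(a)$ is nonzero. So $\id_K$ has nonzero trace
and is not a sum of commutators. Now apply Lemma~\ref{lem:commutator}.
\end{proof}

\begin{remark}
For a finite-dimensional algebra in characteristic $p>0$, the lemma shows that
$d_{A/L}a=0$ and $\Ann_A(a)\subseteq aA$ force $p$ to divide
$\dim_LK=\dim_LA/aA$. This does happen: in \cite[Example 5.4]{ZZ} one has
$A=L[t]/(t^{2p})$, $a=t^p$, and $\dim_LK=p$.
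\end{remark}

\section{Ideal quotient theorems}\label{sec:colon}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
Let $\mathfrak p$ be a minimal prime of the nonzero Noetherian ring $A$. Then
$E=A_{\mathfrak p}$ is Artinian local, so by Lemma~\ref{lem:cohen} it is
finite-dimensional over a subfield $L\supseteq k$. The composite
$A\to E\to\Omega_{E/L}$ is a $k$-derivation, hence $d_{E/L}a=0$.
Corollary~\ref{cor:finite} gives $\Ann_E(a)\nsubseteq aE$. Therefore
$\Ann_A(a)\nsubseteq aA$, and \eqref{eq:dictionary} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-local}]
Let $N$ be the image of $I:f$ in $R/(I,f)$. It is an ideal of the Noetherian ring
$A/aA$, hence a finitely generated $R$-module, and $N\ne0$ by
Theorem~\ref{thm:intro-main}. Nakayama's lemma gives $N\ne\mathfrak nN$, which is
the assertion.
\end{proof}

\begin{remark}
Both hypotheses on $a$ can be weakened.

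(i) It is enough that $d_{A/k}a\in a\Omega_{A/k}$. This condition passes to $E$
over $L$, and it only adds terms $(ab\otimes1)\,\delta y$ to
\eqref{eq:diagonal}. These send $h$ to $ab[y,h]=0$. The same proof therefore also
gives the conormal obstruction of \cite[Theorem 4.2]{ZZ}.

(ii) It is enough that $a$ is not a unit. Suppose that $\Ann_A(a)\subseteq aA$.
If $ax=a^2y$, then $x-ay\in aA$, so $x\in aA$; compare \cite[Lemma 3.4]{ZZ}. The
containment thus persists in the nonzero ring $A/a^2A$, where $a$ is nilpotent.
This contradicts Theorem~\ref{thm:intro-main}.
\end{remark}

\section{Jacobian ideals and critical loci}\label{sec:jacobian}

In this section $R=k[[x_1,\ldots,x_n]]$, $f\in\mathfrak m^2$, $A=R/J_f$, and
$a=[f]$. The following chain rule extends the truncation argument of
\cite[Lemma 6.1]{ZZ}, which is the case $S=k$.

\begin{lemma}\label{lem:chain}
If $A$ is a finite module over a $k$-subalgebra $S$, then $d_{A/S}a=0$.
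\end{lemma}

\begin{proof}
The $R$-module $M=\Omega_{A/S}$ is generated by the differentials of finitely
many $S$-module generators of $A$. The map
\[
\theta:R\to M,\qquad\theta(g)=d[g]-\sum_i[\partial_ig]\,d[x_i],
\]
is a $k$-derivation that vanishes on polynomials. By the Leibniz rule it sends
$\mathfrak m^{r+1}$ into $\mathfrak m^rM$. Every series is a polynomial modulo
$\mathfrak m^{r+1}$, so $\theta(f)$ lies in $\bigcap_r\mathfrak m^rM$, which is
zero by Krull's intersection theorem. Since $[\partial_if]=0$ for all $i$, we get
$da=\theta(f)=0$.
\end{proof}

\begin{corollary}\label{cor:hns}
If $J_f$ has finite colength, then
\[
J_f:f\nsubseteq(J_f,f)+\mathfrak m(J_f:f).
\]
In particular, Conjecture~\ref{conj} is true.
\end{corollary}

\begin{proof}
The element $a$ is a nonunit of the finite-dimensional local algebra $A$, so it
is nilpotent. Lemma~\ref{lem:chain} with $S=k$ gives $d_{A/k}a=0$, and
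Theorem~\ref{thm:intro-local} applies.
\end{proof}

For the conjecture itself Corollary~\ref{cor:finite} suffices, so neither
localization nor Lemma~\ref{lem:cohen} is needed.

The chain of ideals in the next statement, and its relation to $\mu_f$, come from
\cite[Section 3]{HNS}. For $e\geq3$ the resulting bound improves the inequality
$\mu_f\leq e(\tau_f-1)+1$ of \cite[Corollary 6.3]{ZZ}.

\begin{corollary}[Numerical consequences]
Assume that $J_f$ has finite colength, and let $e$ be the least integer with
$f^e\in J_f$. Then
\[
(J_f,f)\subsetneq(J_f:f,\,f)\subsetneq\cdots\subsetneq(J_f:f^e,\,f)=R,
\qquad
\mu_f\leq e\tau_f-\binom e2.
\]
\end{corollary}

\begin{proof}
For $0\leq j<e$ the ideal $I=J_f:f^j$ is proper. As $R/I$ is a quotient of $A$,
the class of $f$ in it is nilpotent and has zero differential. Since
$I:f=J_f:f^{j+1}$, Theorem~\ref{thm:intro-main} shows that every inclusion in the
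chain is strict. Hence
\[
\dim_ka^jA/a^{j+1}A=\dim_kR/(J_f:f^j,\,f)\leq\tau_f-j.
\]
Summing over $0\leq j<e$ gives the bound.
\end{proof}

Finally we drop the assumption that the critical point is isolated. This is done
in \cite[Corollary 6.8]{ZZ} for smooth algebras of finite type, but not for
formal power series; see \cite[Remark 6.6]{ZZ}.

\begin{corollary}
For every $f\in\mathfrak m^2$,
\[
J_f:f\nsubseteq(J_f,f)+\mathfrak m(J_f:f).
\]
\end{corollary}

\begin{proof}
In characteristic zero, a power series without constant term is integral over its
Jacobian ideal \cite[Theorem 7.1.5]{HS}. So $a$ is nilpotent. A complete
Noetherian local ring with coefficient field $k$ is a finite module over a
subring that is a power series ring over $k$ \cite[Theorem A.22]{BH}. Let $S$ be
such a subring of $A$, and let $L$ be its fraction field.

The localization $E=A\otimes_SL$ is a nonzero finite-dimensional $L$-algebra. The
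composite $A\to E\to\Omega_{E/L}$ is an $S$-derivation, so $d_{E/L}a=0$ by
Lemma~\ref{lem:chain}. Corollary~\ref{cor:finite} gives
$\Ann_E(a)\nsubseteq aE$, and hence $J_f:f\nsubseteq(J_f,f)$. The image $N$ of
$J_f:f$ in $R/(J_f,f)$ is therefore nonzero, and $N\ne\mathfrak mN$ by Nakayama's
lemma.
\end{proof}

\end{document}
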